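\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,cite}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bftheta}{{\boldsymbol{\theta}}}
\newcommand{\bfsigma}{\boldsymbol{\sigma}}
\newcommand{\qp}{\overset{2-\bftheta}{\rightharpoonup}}

\title{A short proof of the quasi-periodic two-scale homogenisation theorem
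for high-contrast fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S.~Cooper determined the quasi-periodic two-scale resolvent limits of a
periodic medium made of disjoint stiff fibres in a soft matrix. His proof
identifies the limit flux in the fibres by means of a coercivity estimate and
a generalised Weyl decomposition. We show that this flux need not be studied.
A transverse cut-off places the limit in the correct energy space, and one
oscillating test function gives the limit equation. The argument covers every
quasi-momentum and, unlike the original, every open set.
\end{abstract}

\section{Introduction}

Scalar waves of frequency $\omega$ in a two-phase composite of small period
$\ep$ are governed by
\[
-{\rm div}\big(a_\ep(\tfrac{x}{\ep})\nabla u\big)=\omega^2u
\qquad\text{in }\Omega .
\]
Our concern is with the double-porosity scaling
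\[
a_\ep(y)=\begin{cases} a_1(y), & y\in Q_1,\\ \ep^2a_0(y), & y\in Q_0,\end{cases}
\]
in which the period cell is divided into a stiff part $Q_1$ and a soft part
$Q_0$. Solutions then continue to oscillate in the soft phase as $\ep\to0$,
and their limits depend on a microscopic variable as well as on $x$.

Such limits are described by the two-scale convergence of G.~Nguetseng
\cite{Ng} and G.~Allaire \cite{All}. For a connected stiff phase,
V.~V.~Zhikov \cite{Zh1,Zh2} used this notion to obtain convergence of
resolvents and of spectra. Fibres lead to non-local limit equations, which
have been studied in the periodic two-scale setting in, for example,
\cite{BeBo,Si,ChSmZh,AmSi}. A general theory of periodic two-scale limits for
degenerating systems is due to I.~V.~Kamotski and V.~P.~Smyshlyaev
\cite{KaSm}. It rests on a coercivity assumption for the stiff coefficient and
on the Weyl-type decomposition that this assumption implies.

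S.~Cooper \cite{Co} observed that, when the stiff phase consists of disjoint
fibres, periodic oscillations give only part of the picture. He introduced a
two-scale convergence for each quasi-momentum $\bftheta$, related to the Bloch
wave homogenisation of \cite{AlCo}, and found the resolvent limit for every
$\bftheta$. This is the main theorem of \cite{Co} (Theorem~3 of the arXiv
version). Its proof adapts the method of \cite{KaSm}. An extension lemma for
cylinders gives a $\bftheta$-dependent coercivity estimate, which gives a
closed range and hence a Weyl decomposition. The two-scale limit of the stiff
flux is then identified as an orthogonal projection, and a density argument
for star-shaped domains completes the proof. We know of no other proof of the
theorem. The recent operator estimates of \cite{CoKaSm,CoKa} concern other
media, in the whole space.

In this article we prove Cooper's theorem without passing to the limit in the
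stiff flux, so that this chain of results is not required. Two observations
replace it. First, multiplication by a cut-off that is constant along the
fibres commutes with the axial derivative. Weak compactness then gives the
axial regularity of the limit together with its boundary condition, in a form
for which smooth functions are dense by definition. Second, there is an
explicit test function whose stiff flux is built from divergence-free fields.
One integration by parts therefore moves the derivative off the unknown
solution. Neither observation involves the shape of $\Omega$.

The tools are classical. The test function is an instance of the method of
oscillating test functions of F.~Murat and L.~Tartar \cite{MuTa}. Cutting the
solution down to the fibres in order to control its axial derivative is a
device that we recall from the literature on parallel fibres, and we do not
claim it as new. The computations in Lemma~\ref{lem:flux} also occur in
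\cite[Section~4]{Co}. Our contribution is to show that these ingredients
suffice. No result of \cite{Co} or \cite{KaSm} is assumed: besides elementary
Hilbert and Sobolev space theory, we quote only the Riemann--Lebesgue lemma
and the Sobolev extension theorem for a smooth domain.

\subsection*{Notations}

Throughout, $\Omega\subset\RR^3$ is open, $Q=(0,1)^3$, the vector
$\bftheta\in[0,2\pi)^3$ is fixed, and $\ep\in(0,1)$ runs through a sequence
tending to zero. The standard basis is $\bfe_1,\bfe_2,\bfe_3$, the dot product
is bilinear, and functions are complex-valued. We write $\|\cdot\|$ for the
norm of $L^2(\Omega)$. For functions on $\Omega$, the symbol $O(\ep)$ refers
to this norm.

Let $L^2_\bftheta$ be the space of $g\in L^2_{\rm loc}(\RR^3)$ such that
\[
g(y+z)=e^{\ii\bftheta\cdot z}g(y),\qquad z\in\ZZ^3,
\]
and let $H^1_\bftheta=L^2_\bftheta\cap H^1_{\rm loc}(\RR^3)$. These spaces
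carry the norms of $L^2(Q)$ and $H^1(Q)$. Functions given on $Q$ are extended
to $\RR^3$ by the above rule, with the exception of the coefficients $a_0$ and
$a_1$, which are extended periodically. For any function $g$ on $\RR^3$ we put
$g^\ep(x)=g(x/\ep)$.

\section{Quasi-periodic two-scale convergence}

We recall the convergence introduced in \cite{Co} and prove the one
compactness statement that we need.

\begin{definition}
A bounded sequence $u_\ep$ in $L^2(\Omega)$ is said to
$\bftheta$-quasi-periodically two-scale converge to
$u\in L^2(\Omega\times Q)$, written $u_\ep\qp u$, if
\begin{equation}\label{def}
\int_\Omega u_\ep\,\overline{\phi\,g^\ep}\dd x\ \longrightarrow\
\int_\Omega\int_Q u(x,y)\,\overline{\phi(x)g(y)}\dd y\dd x
\end{equation}
for all $\phi\in C_0^\infty(\Omega)$ and all smooth $g\in L^2_\bftheta$.
\end{definition}

The support of $\phi$ meets $O(\ep^{-3})$ cells of side $\ep$, and so
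\begin{equation}\label{cells}
\|\phi\,g^\ep\|\le C_\phi\|g\|_{L^2(Q)},\qquad g\in L^2_\bftheta .
\end{equation}
Hence, if \eqref{def} holds for a family of functions $g$ with dense span in
$L^2(Q)$, then it holds for every $g\in L^2_\bftheta$. In particular,
non-smooth $g$ may be used in \eqref{def}.

The next result is the quasi-periodic form, given in \cite{Co}, of
\cite[Proposition~1.14(ii)]{All}. For completeness we include a proof by
Fourier series; see \cite{We} for a Fourier approach to two-scale convergence.

\begin{proposition}\label{prop:comp}
Let $u_\ep\in H^1(\Omega)$, with $\|u_\ep\|+\|\ep\nabla u_\ep\|$ bounded. Then
there is $u\in L^2(\Omega;H^1_\bftheta)$ such that, along a subsequence,
$u_\ep\qp u$ and $\ep\nabla u_\ep\qp\nabla_yu$.
\end{proposition}

\begin{proof}
The functions $g_\bfk(y)=e^{\ii\bfk\cdot y}$, $\bfk\in\bftheta+2\pi\ZZ^3$,
form an orthonormal basis of $L^2_\bftheta$. Choose a diagonal subsequence
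along which $\overline{g_\bfk^\ep}\,u_\ep\rightharpoonup c_\bfk$ in
$L^2(\Omega)$ for every $\bfk$. Then
\[
\overline{g_\bfk^\ep}\,\ep\nabla u_\ep
=\ep\nabla\big(\overline{g_\bfk^\ep}\,u_\ep\big)
+\ii\bfk\,\overline{g_\bfk^\ep}\,u_\ep\ \longrightarrow\ \ii\bfk\,c_\bfk
\]
in distributions and, by boundedness, weakly in $L^2(\Omega)$. For a finite
sum $s_\ep=\sum c_\bfk g_\bfk^\ep$, both $\int_\Omega u_\ep\overline{s_\ep}$
and $\|s_\ep\|^2$ tend to $\sum\|c_\bfk\|^2$, the latter by the
Riemann--Lebesgue lemma. The Cauchy--Schwarz inequality gives
$\sum\|c_\bfk\|^2\le\sup\|u_\ep\|^2$, and in the same way
$\sum|\bfk|^2\|c_\bfk\|^2\le\sup\|\ep\nabla u_\ep\|^2$. Thus
$u=\sum_\bfk c_\bfk(x)g_\bfk(y)$ belongs to $L^2(\Omega;H^1_\bftheta)$. Both
convergences hold with $g=g_\bfk$ in \eqref{def}, and therefore with every
$g$.
\end{proof}

\section{Problem formulation and homogenisation}

{\bf Geometric assumptions.} Let $\I$ be a non-empty subset of $\{1,2,3\}$.
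For $i\in\I$, let $S_i$ be a smooth connected open set with closure in
$(0,1)^2$. The cylinder $C_i$ consists of those $y\in Q$ whose two coordinates
other than $y_i$ form a point of $S_i$. The closures of these cylinders are
pairwise disjoint.\footnote{In \cite{Co} disjointness is worded in terms of
the cross-sections. Disjointness of the cylinders themselves is what is meant
there: it is stated in the caption of Figure~2 and used in the proof.} We set
$Q_1=\bigcup_{i\in\I}C_i$ and $Q_0=Q\setminus\overline{Q_1}$. For $j=0,1$, the
measurable function $a_j$ lies between two positive constants on $Q_j$ and
vanishes on $Q\setminus Q_j$.

Given a bounded sequence $f_\ep$ in $L^2(\Omega)$, let
$u_\ep\in H^1_0(\Omega)$ solve the resolvent problem
\begin{equation}\label{prob}
\int_\Omega(a_1^\ep+\ep^2a_0^\ep)\nabla u_\ep\cdot\overline{\nabla w}
+\int_\Omega u_\ep\overline{w}=\int_\Omega f_\ep\overline{w},
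\qquad\forall w\in H^1_0(\Omega).
\end{equation}
The choice $w=u_\ep$ gives
\begin{equation}\label{apriori}
\sup_\ep\big(\|u_\ep\|+\|\ep\nabla u_\ep\|+\|a_1^\ep\nabla u_\ep\|\big)<\infty .
\end{equation}

To describe the limit, introduce
\[
V_\bftheta=\{v\in H^1_\bftheta\,|\,\nabla v=0\text{ in }Q_1\},\qquad
\V_\bftheta=\{v\in H^1_\bftheta\,|\,v=0\text{ in }Q_1\},\qquad
\I^\bftheta=\{i\in\I\,|\,\theta_i=0\}.
\]
A function $v\in V_\bftheta$ has a constant value $v_i$ on $C_i$. Comparing
its traces on the two ends of $C_i$ gives $v_i=e^{\ii\theta_i}v_i$, so that
\begin{equation}\label{vanish}
v_i=0\qquad\text{for }i\in\I\setminus\I^\bftheta .
\end{equation}
For $u\in L^2(\Omega;V_\bftheta)$ we likewise write $u_i(x)$ for the value of
$u(x,\cdot)$ on $C_i$. Let $W_i$ be the closure of $C_0^\infty(\Omega)$ in the
Hilbert space $\{w\in L^2(\Omega)\,|\,\partial_iw\in L^2(\Omega)\}$. The limit
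space is
\[
U_\bftheta=\big\{u\in L^2(\Omega;V_\bftheta)\,\big|\,
u_i\in W_i\text{ for all }i\in\I^\bftheta\big\},\qquad
\|u\|_{U_\bftheta}^2=\|u\|_{L^2(\Omega;H^1_\bftheta)}^2
+\sum_{i\in\I^\bftheta}\|\partial_iu_i\|^2 .
\]

Let $H^1_{\#_i}(C_i)$ denote the functions in $H^1(C_i)$ that are $1$-periodic
in $y_i$. By the Lax--Milgram lemma, this space contains a unique $N^{(i)}$ of
zero mean such that
\begin{equation}\label{cell}
\int_{C_i}a_1\big(\nabla N^{(i)}+\bfe_i\big)\cdot\overline{\nabla\varphi}=0,
\qquad\forall\varphi\in H^1_{\#_i}(C_i).
\end{equation}
The effective coefficient of the $i$-th family of fibres is
$a_i^{\rm hom}=\int_{C_i}a_1(\partial_iN^{(i)}+1)$. For
$f\in L^2(\Omega\times Q)$, the limit problem asks for $u\in U_\bftheta$ such
that
\begin{equation}\label{limit}
\sum_{i\in\I^\bftheta}\int_\Omega a_i^{\rm hom}\,\partial_iu_i\,
\overline{\partial_i\psi_i}
+\int_\Omega\int_{Q_0}a_0\nabla_yu\cdot\overline{\nabla_y\psi}
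+\int_\Omega\int_Qu\,\overline{\psi}
=\int_\Omega\int_Qf\,\overline{\psi},\qquad\forall\psi\in U_\bftheta .
\end{equation}

\begin{theorem}\label{main}
Let $\Omega\subset\RR^3$ be open, let $\bftheta\in[0,2\pi)^3$, and suppose
that $f_\ep\qp f$. Then \eqref{limit} has exactly one solution
$u\in U_\bftheta$, and the solutions of \eqref{prob} satisfy $u_\ep\qp u$ and
$\ep\nabla u_\ep\qp\nabla_yu$.
\end{theorem}

\begin{remark}
In \cite{Co} the domain is smooth, bounded and star-shaped, or is the whole
space. The requirement $u_i\in W_i$ is written there as
$\partial_iu_i\in L^2(\Omega)$ with $u_i\nu_i=0$ on $\partial\Omega$, where
$\boldsymbol{\nu}$ is the outward normal, and \eqref{limit} is also given as a
system of differential equations. Section~\ref{sec:dict} shows that the
formulations agree. Theorem~\ref{main} therefore contains the main theorem of
\cite{Co}.
\end{remark}

\section{Proof of the homogenisation theorem}

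\subsection{Technical preliminaries}

We use the Sobolev extension theorem in the following form: an $H^1$ function
on a smoothly bounded open subset of the torus $\RR^3/\ZZ^3$ extends to an
$H^1$ function on the torus \cite[Chapter~4, Section~4]{Ta}. The fibres form
such a subset. Applying the theorem to $e^{-\ii\bftheta\cdot y}g$, we see
that:
\begin{equation}\label{ext}
\parbox{0.85\textwidth}{if, for each $i\in\I$, the restriction of $g$ to $C_i$
belongs to $H^1_{\#_i}(C_i)$, and is zero when $\theta_i\ne0$, then $g$
extends from $Q_1$ to an element of $H^1_\bftheta$.}
\end{equation}
In particular, for $i\in\I^\bftheta$ we may fix $b_i\in V_\bftheta$ equal to
$1$ on $C_i$ and to $0$ on the other cylinders.

\begin{lemma}\label{lem:flux}
For $i\in\I^\bftheta$, let $\bfsigma_i\in(L^2_\bftheta)^3$ equal
$a_1(\nabla N^{(i)}+\bfe_i)$ on $C_i$ and zero on $Q\setminus C_i$. Then
$a_i^{\rm hom}>0$, $\int_Q\bfsigma_i=a_i^{\rm hom}\bfe_i$, and
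\begin{equation}\label{divfree}
\int_{\RR^3}\nabla w\cdot\overline{\bfsigma_i^\ep}=0
\qquad\text{for all compactly supported }w\in H^1(\RR^3).
\end{equation}
\end{lemma}

\begin{proof}
Taking $\varphi=y_j$, $j\ne i$, in \eqref{cell} gives the formula for the
mean. Taking $\varphi=N^{(i)}$ gives
$a_i^{\rm hom}=\int_{C_i}a_1|\nabla N^{(i)}+\bfe_i|^2$, which is positive
because $\partial_iN^{(i)}+1$ has mean one. By scaling, it is enough to prove
\eqref{divfree} with $\bfsigma_i$ in place of $\bfsigma_i^\ep$. The locally
finite sum $\widetilde w=\sum_{z\in\ZZ^3}e^{-\ii\bftheta\cdot z}w(\cdot+z)$
lies in $H^1_\bftheta$, and it is periodic in $y_i$ as $\theta_i=0$. Splitting
$\RR^3$ into unit cells and using \eqref{cell}, we obtain
$\int_{\RR^3}\nabla w\cdot\overline{\bfsigma_i}
=\int_{C_i}\nabla\widetilde w\cdot\overline{\bfsigma_i}=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

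By \eqref{apriori} and Proposition~\ref{prop:comp}, every subsequence has a
further subsequence along which $u_\ep\qp u$ and
$\ep\nabla u_\ep\qp\nabla_yu$ for some $u\in L^2(\Omega;H^1_\bftheta)$. We
show that any such $u$ solves \eqref{limit}.

\medskip
\noindent{\it Step 1: the limit belongs to $U_\bftheta$.}
Replacing $g$ by $a_1g$ in \eqref{def} shows that
$\ep a_1^\ep\nabla u_\ep\qp a_1\nabla_yu$. This sequence is $O(\ep)$ by
\eqref{apriori}. Hence $a_1\nabla_yu=0$, that is
$u\in L^2(\Omega;V_\bftheta)$.

Let $i\in\I^\bftheta$. Take a real function in $C_0^\infty(S_i)$ with integral
one, and regard it as a function $\eta$ on $Q$ that does not depend on $y_i$.
Since $\theta_i=0$, the quasi-periodic extension of $\eta$ is smooth and
satisfies $\partial_i\eta=0$ in all of $\RR^3$. Moreover, $\eta$ and
$\nabla\eta$ are bounded, and $|\eta|\le Ca_1$. Consequently
\[
w_\ep:=\overline{\eta^\ep}\,u_\ep\in H^1_0(\Omega)\subset W_i,\qquad
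\partial_iw_\ep=\overline{\eta^\ep}\,\partial_iu_\ep ,
\]
and $w_\ep$ is bounded in the Hilbert space $W_i$ by \eqref{apriori}. By
\eqref{def} with $g=\eta$, it converges in distributions to
$\int_Qu\,\overline{\eta}\dd y=u_i$. Weak compactness in $W_i$ gives
$u_i\in W_i$.

\medskip
\noindent{\it Step 2: equation \eqref{limit} holds for
$\psi=\phi(x)v(y)$, where $\phi\in C_0^\infty(\Omega)$ and
$v\in V_\bftheta$.}
By \eqref{vanish} and \eqref{ext}, there are $M_1,M_2,M_3\in H^1_\bftheta$
such that, on each cylinder $C_i$,
\[
M_i=v_iN^{(i)},\qquad M_j=-v_i\,y_j\quad(j\ne i).
\]
Thus, on $C_i$, the vector $v\bfe_j+\nabla M_j$ equals
$v_i(\nabla N^{(i)}+\bfe_i)$ if $j=i$ and vanishes otherwise. We test
\eqref{prob} with the compactly supported $H^1$ function
\[
\psi_\ep=\phi\,v^\ep+\ep\sum_{j=1}^3\partial_j\phi\,M_j^\ep .
\]
Its gradient is
\[
\nabla\psi_\ep=\ep^{-1}\phi\,(\nabla v)^\ep
+\sum_{j=1}^3\partial_j\phi\,(v\bfe_j+\nabla M_j)^\ep+\ep\,\bfr_\ep,
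\qquad \bfr_\ep=\sum_{j=1}^3M_j^\ep\,\nabla\partial_j\phi .
\]
By \eqref{cells}, the sequence $\bfr_\ep$ is bounded in $L^2(\Omega)$, and
\[
\psi_\ep=\phi\,v^\ep+O(\ep),\qquad
\ep\nabla\psi_\ep=\phi\,(\nabla v)^\ep+O(\ep).
\]
So \eqref{def} applies directly to three of the four terms in \eqref{prob}:
\begin{equation}\label{soft}
\int_\Omega a_0^\ep\,\ep\nabla u_\ep\cdot\overline{\ep\nabla\psi_\ep}
+\int_\Omega(u_\ep-f_\ep)\overline{\psi_\ep}\ \longrightarrow\
\int_\Omega\int_{Q_0}a_0\nabla_yu\cdot\overline{\nabla_y\psi}
+\int_\Omega\int_Q(u-f)\overline{\psi}.
\end{equation}

For the remaining term, the identity $a_1\nabla v=0$ and the choice of the
$M_j$ give
\[
a_1^\ep\nabla\psi_\ep
=\sum_{i\in\I^\bftheta}v_i\,\partial_i\phi\,\bfsigma_i^\ep
+\ep\,a_1^\ep\bfr_\ep .
\]
The last summand contributes
$\ep\int_\Omega a_1^\ep\nabla u_\ep\cdot\overline{\bfr_\ep}$, which tends to
zero by \eqref{apriori}. For the others, we apply \eqref{divfree} with
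$w=u_\ep\overline{\partial_i\phi}$ and then \eqref{def}. Since $u=u_i$ on
$C_i$ and $\int_{C_i}\bfsigma_i=a_i^{\rm hom}\bfe_i$, this yields
\[
\int_\Omega\nabla u_\ep\cdot\overline{\partial_i\phi\,\bfsigma_i^\ep}
=-\int_\Omega u_\ep\,\overline{\nabla\partial_i\phi\cdot\bfsigma_i^\ep}
\ \longrightarrow\
-a_i^{\rm hom}\int_\Omega u_i\,\overline{\partial_i^2\phi}
=a_i^{\rm hom}\int_\Omega\partial_iu_i\,\overline{\partial_i\phi}.
\]
As $\psi_i=v_i\phi$, it follows that
\begin{equation}\label{stiff}
\int_\Omega a_1^\ep\nabla u_\ep\cdot\overline{\nabla\psi_\ep}
\ \longrightarrow\
\sum_{i\in\I^\bftheta}\int_\Omega a_i^{\rm hom}\,\partial_iu_i\,
\overline{\partial_i\psi_i}.
\end{equation}
The left-hand sides of \eqref{soft} and \eqref{stiff} add up to zero by
\eqref{prob}. Hence so do the right-hand sides, and this is \eqref{limit} for
$\psi=\phi v$.

\medskip
\noindent{\it Step 3: conclusion.}
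Every $\psi\in U_\bftheta$ can be written as
\[
\psi(x,y)=\sum_{i\in\I^\bftheta}\psi_i(x)b_i(y)+\psi^0(x,y),\qquad
\psi_i\in W_i,\quad\psi^0\in L^2(\Omega;\V_\bftheta).
\]
By definition, $C_0^\infty(\Omega)$ is dense in $W_i$. Also, the products
$\phi v$ with $\phi\in C_0^\infty(\Omega)$ and $v\in\V_\bftheta$ have dense
span in $L^2(\Omega;\V_\bftheta)$. The test functions of Step~2 therefore have
dense span in $U_\bftheta$. Both sides of \eqref{limit} are continuous in
$\psi$, so $u$ is a solution. Testing the equation for the difference of two
solutions with that difference shows that the solution is unique. The limit is
thus independent of the subsequence, and the whole sequence converges. \qed

\subsection{The boundary condition and the differential form of the limit
problem}\label{sec:dict}

It remains to compare our statement with that of \cite{Co}. There, as usual,
the condition $w\nu_i=0$ on $\partial\Omega$ is understood through Green's
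formula:
\begin{equation}\label{green}
\int_\Omega\big(\partial_iw\,\overline{\phi}
+w\,\overline{\partial_i\phi}\big)=0,\qquad\forall\phi\in C_0^\infty(\RR^3).
\end{equation}

\begin{lemma}
Let $\Omega$ be a bounded Lipschitz domain or $\RR^3$, and let
$w,\partial_iw\in L^2(\Omega)$. Then $w\in W_i$ if, and only if,
\eqref{green} holds.
\end{lemma}

\begin{proof}
Identity \eqref{green} holds for $w\in C_0^\infty(\Omega)$, and so for
$w\in W_i$. Conversely, \eqref{green} implies that the extension of $w$ by
zero has $\partial_iw\in L^2(\RR^3)$. If $\Omega=\RR^3$, cut off and mollify.
Otherwise, a smooth partition of unity splits $w$ into finitely many pieces
with the same property. Each piece is compactly supported either in $\Omega$
or in a neighbourhood in which $\Omega$ lies above a graph. In the second
case, a small upward translation moves its support into $\Omega$.
Mollification then produces an element of $C_0^\infty(\Omega)$. Translation
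and mollification commute with $\partial_i$ and converge strongly to the
identity in $L^2(\RR^3)$, so $w\in W_i$.
\end{proof}

Finally, for $u\in U_\bftheta$, equation \eqref{limit} with $\psi=\phi v$,
$v\in\V_\bftheta$, and with $\psi=\phi b_i$ is the weak form of
\begin{equation}\label{system}
\begin{aligned}
-{\rm div}_y(a_0\nabla_yu)+u&=f
&&\text{in }\Omega\times Q_0,\\
-a_i^{\rm hom}\partial_i^2u_i+\T_i(u)+|C_i|\,u_i&=\textstyle\int_{C_i}f\dd y
&&\text{in }\Omega,\quad i\in\I^\bftheta ,
\end{aligned}
\end{equation}
with quasi-periodic conditions on $\partial Q$. Here
\[
\T_i(u)=\int_{Q_0}\big(a_0\nabla_yu\cdot\overline{\nabla b_i}
+(u-f)\overline{b_i}\big)\dd y .
\]
By the first equation and Green's formula, $\T_i(u)$ is the weakly defined
flux $\int_{\Gamma_i}a_0\nabla_yu\cdot\bfn\dd S$ through the lateral surface
$\Gamma_i$ of $C_i$, with $\bfn$ pointing out of $Q_0$. The conditions $u=u_i$
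on $\Gamma_i$, $u_i=0$ for $i\notin\I^\bftheta$, and $u_i\nu_i=0$ on
$\partial\Omega$ are contained in $u\in U_\bftheta$. By Step~3 these two
families of test functions have dense span. Hence \eqref{limit} is equivalent
to \eqref{system}, which is the homogenised system of \cite{Co}.

\begin{thebibliography}{99}

\bibitem{All} G.~Allaire, {\it Homogenization and two-scale convergence},
SIAM J. Math. Anal. {\bf 23} (1992), 1482--1518.

\bibitem{AlCo} G.~Allaire, C.~Conca, {\it Bloch wave homogenization and
spectral asymptotic analysis}, J. Math. Pures Appl. {\bf 77} (1998), 153--208.

\bibitem{AmSi} K.~Ammari, A.~Sili, {\it On the limit spectrum of a degenerate
operator in the framework of periodic homogenization or singular perturbation
problems}, arXiv:2301.04226.

\bibitem{BeBo} M.~Bellieud, G.~Bouchitt\'e, {\it Homogenization of a soft
elastic material reinforced by fibers}, Asymptot. Anal. {\bf 32} (2002),
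153--183.

\bibitem{ChSmZh} K.~D.~Cherednichenko, V.~P.~Smyshlyaev, V.~V.~Zhikov,
{\it Non-local homogenized limits for composite media with highly anisotropic
periodic fibres}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 136} (2006), 87--114.

\bibitem{Co} S.~Cooper, {\it Quasi-periodic two-scale homogenisation and
effective spatial dispersion in high-contrast media}, Calc. Var. Partial
Differential Equations {\bf 57} (2018), Article 76; arXiv:1701.05661.

\bibitem{CoKa} S.~Cooper, I.~Kamotski, {\it Quantitative high-contrast
homogenisation of composite media with highly anisotropic fibres},
arXiv:2611.18354.

\bibitem{CoKaSm} S.~Cooper, I.~V.~Kamotski, V.~P.~Smyshlyaev,
{\it Quantitative multiscale operator-type approximations for asymptotically
degenerating spectral problems}, arXiv:2307.13151.

\bibitem{KaSm} I.~V.~Kamotski, V.~P.~Smyshlyaev, {\it Two-scale homogenization
for a general class of high contrast PDE systems with periodic coefficients},
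Appl. Anal. {\bf 98} (2019), 64--90; arXiv:1309.4579.

\bibitem{MuTa} F.~Murat, L.~Tartar, {\it H-convergence}, in Topics in the
Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 21--43.

\bibitem{Ng} G.~Nguetseng, {\it A general convergence result for a functional
related to the theory of homogenization}, SIAM J. Math. Anal. {\bf 20} (1989),
608--623.

\bibitem{Si} A.~Sili, {\it Homogenization of an elastic medium reinforced by
anisotropic fibers}, Asymptot. Anal. {\bf 42} (2005), 133--171.

\bibitem{Ta} M.~E.~Taylor, {\it Partial Differential Equations I: Basic
Theory}, 2nd ed., Springer, 2011.

\bibitem{We} N.~Wellander, {\it The two-scale Fourier transform approach to
homogenization; periodic homogenization in Fourier space}, Asymptot. Anal.
{\bf 62} (2009), 1--40.

\bibitem{Zh1} V.~V.~Zhikov, {\it On an extension of the method of two-scale
convergence and its applications}, Sb. Math. {\bf 191} (2000), 973--1014.

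\bibitem{Zh2} V.~V.~Zhikov, {\it On spectrum gaps of some divergent elliptic
operators with periodic coefficients}, St. Petersburg Math. J. {\bf 16}
(2005), 773--790.

\end{thebibliography}
\end{document}
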